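\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{torsion}}
\newtheorem*{thmB}{Theorem \ref{ring}}
\newtheorem*{thmC}{Theorem \ref{spectral}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\codim}{codim}
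\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\stab}{Stab}

\begin{document}
\title{Integral and Modular Characteristic Classes of Cameral Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\calM$ be the stack of cameral covers for a complex reflection group $W$. Dewey computed its cohomology ring after inverting $\#W$. For every $W$ we find the primes at which $H^*(\calM,\Z)$ has torsion, and we compute the ring at all other primes. For spectral covers we compute the mod $p$ homology in every rank and at every prime.
\end{abstract}

\section{Introduction}

Fix a finite complex reflection group $W\subset GL(\fk t)$.

\begin{definition}
A \emph{cameral cover} of a scheme $S$ is a scheme over $S$ with a fiberwise $W$-action that, \'etale locally on $S$, is equivariantly isomorphic to a base change of $\fk t\to\fk t/W$.
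\end{definition}

These covers arise in the abelianization of Higgs bundles \cite{Don, DG}. Let $\calM$ be their moduli stack and $\pi:\calC\to\calM$ the universal cover. For $W=\Sigma_n$ we get the stack $\calM_n$ of rank-$n$ \emph{spectral covers}, the finite flat covers that locally embed in the affine line.

Let $\calA$ be the arrangement of reflecting hyperplanes. A \emph{flat} $X$ is an intersection of hyperplanes, and $\calA_X$ is the set of hyperplanes containing it. Dewey \cite{Dew} considers the commutative monoid $L^\mu(\calA)$ with a generator $(X,\mu)$ of degree $2\mu$ for each flat $X\ne\fk t$ with $\calA_X$ irreducible and each $\mu\geq\codim X$. The relations are $\prod(X_i,\mu_i)=(\bigcap X_i,\sum\mu_i)$, whenever the right side is a generator. He proves that $H^*(\calC,\Z)=\Z[L^\mu(\calA)]$ and deduces his main theorem:
\begin{equation}\label{dewey}
\pi^*:H^*(\calM,\kappa)\xrightarrow{\ \sim\ }\kappa[L^\mu(\calA)]^W\qquad\text{if $\#W$ is a unit in $\kappa$.}
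\end{equation}
He leaves the integral cohomology open, apart from rank one and some partial results, and we know of no later computation.

This paper treats the primes dividing $\#W$. The stack $\calM$ is unchanged by adding a trivial summand to $\fk t$, and a product of reflection groups gives a product of stacks. So we may assume that $W$ is irreducible. Call $p$ a \emph{torsion prime} if $H^*(\calM,\Z)$ has $p$-torsion.

\begin{thmA}
Let $W$ be irreducible. Then $p$ is a torsion prime if and only if $p$ divides at least two of the degrees of $W$, or $W=G(de,e,2)$ with $d>1$ and $p\mid e$.
\end{thmA}

Thus the torsion primes are the $p\le n/2$ for $\Sigma_n$; $2$ for $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$.

At the remaining primes the ring is cut out by congruences. Given a flat $X$, take a variable $u_\calB$ for each irreducible component $\calB$ of $\calA_X$. Let $f\mapsto f_X$ be the homomorphism $\Z[L^\mu(\calA)]\to\Z[u_\calB]$ that sends $(a,1)$ to $u_\calB$ if $a\in\calB$, and to $0$ if $a\notin\calA_X$. Suppose $p$ divides $\#W$ and is not a torsion prime. Let $P$ be a Sylow $p$-subgroup, and put $q=\#P$, $Y=\fk t^P$ and $r=\codim Y$. For a flat $X\subset Y$, let $X^\flat$ be the intersection of $Y$ with all hyperplanes of $\calA_X$ that contain $Y^\perp$. We will see that $\calA_Y$ is a component of $\calA_{X^\flat}$; call its variable $u_Y$. Each component of $\calA_{X^\flat}$ lies in a component of $\calA_X$, which gives a substitution of variables $\iota$. Consider the conditions
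\begin{align}
&f_X\equiv\iota f_{X^\flat}\pmod q,\label{c1}\\
&\text{the coefficient of $u_Y^i$ in $f_{X^\flat}$ is divisible by $q$ unless $r\mid i$.}\label{c2}
\end{align}
Let $R\subset\Z[L^\mu(\calA)]^W$ be the subring where they hold for all such $p$ and $X$.

\begin{thmB}
Let $W$ be irreducible. If the torsion primes are units in $\kappa$, then $H^*(\calM,\kappa)\cong\kappa\otimes R$ as graded rings.
\end{thmB}

This covers every $\kappa\subset\Q$ for which $\pi^*$ is injective. For spectral covers we also handle the torsion primes. Disjoint union makes $\bigoplus_nH_*(\calM_n,\F_p)$ an algebra. In generating series, $z$ records $n$ and $t$ records the degree. Let $a(z,t)$ count the free generators of $\bigoplus_nH_*(B\Sigma_n,\F_p)$; this classical series is recalled in section 6. Let $a_{\rm odd}$ be its part of odd degree in $t$, and put
\[
b=z+\sum_{r\ge1}\frac{z^{p^r}t^{2(p^r-1)}}{\prod_{i=0}^{r-1}(1-t^{2(p^r-p^i)})},\qquad
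e=t(a-b)-\begin{cases}t^2\,(a-b)(z^2,t^2)&p=2,\\ (t^{p-1}+t^p)\,a_{\rm odd}(z^p,t^p)&p>2.\end{cases}
\]

\begin{thmC}
For every prime $p$, the algebra $\bigoplus_nH_*(\calM_n,\F_p)$ is free commutative, and its generators are counted by
\begin{equation}\label{series}
\sum_{l\ge1}(b-e)(z^lt^{2l-2},t)+\sum_{l\ge2}\sum_{j\ge l}a(z^lt^{2j},t).
\end{equation}
\end{thmC}

This gives all mod $p$ Betti numbers of $\calM_n$, and hence the number of cyclic $p$-primary summands of each $H^i(\calM_n,\Z)$. Types $B$ and $C$ at odd primes follow (Corollary \ref{typeB}). We do not obtain the whole ring $H^*(\calM,\Z)$. At torsion primes we do not determine the cup product, the orders of the torsion summands, or the Betti numbers for the other groups.

Several of our methods have known sources. We use Euler classes of strata as in \cite{AB, Dew}. The test for torsion is modeled on Borel's relation between torsion in $BG$ and non-toral $p$-subgroups \cite{Bor}. Filtering by multisingularities is familiar from work of Kazarian and Sz\H{u}cs \cite{Kaz, Szu}. The Dyer--Lashof calculations are in the spirit of \cite{CLM} and of Galatius's computation for the stable mapping class group \cite{Gal}.

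The paper is arranged as follows. Section 2 recalls the stratification of $\calM$. Section 3 studies a group-theoretic condition on $p$, section 4 shows that its failure forces torsion, and section 5 computes the ring when it holds. Section 6 collects facts on Dyer--Lashof operations. Section 7 constructs invariants of spectral covers from factorizations, and section 8 shows that they detect all mod $p$ homology.

\textbf{Conventions:} We work over $\C$, and the (co)homology of a stack is that of its topological realization. A \emph{free commutative} algebra over $\F_p$ is polynomial on even generators and exterior on odd ones, except that for $p=2$ it is polynomial. We fix a $W$-invariant hermitian form on $\fk t$. A \emph{root} is a nonzero vector orthogonal to a hyperplane of $\calA$.

\section{The strata of $\calM$}

In this section we recall what we need from \cite{Dew}. For a flat $X$, let $W_X$ be its pointwise stabilizer and $N_X=\stab(X)/W_X$. By Steinberg's theorem, fixed spaces of subgroups are flats, and the stabilizer of a vector is $W_X$ for the smallest flat $X$ containing it.

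The space $X^\perp$ is an orthogonal sum of irreducible $W_X$-modules, one for each component $\calB$ of $\calA_X$. Let $T_X$ be the torus that scales them, so that $H^*(BT_X,\Z)=\Z[u_\calB]$. Put $e_X=\prod_\calB u_\calB^{\operatorname{rank}\calB}$ and $\fk q_X=X^\perp/W_X$. The induced family
\begin{equation}\label{slice}
W\times_{W_X}X^\perp\to\fk q_X
\end{equation}
is a cameral cover. It is equivariant for $T_X\rtimes N_X$, where $n\in N_X$ acts by $(g,c)\mapsto(gn^{-1},nc)$. Let $C_X$ be its fiber over the origin.

\begin{theorem}[{\cite[sections 3--5]{Dew}}]\label{facts}\leavevmode
\begin{enumerate}
\item $\calM=[M/G]$ for a smooth variety $M$ and $G=\mathrm{Aut}_W\,\C[W]$, a product of general linear groups. The map $\fk t/W\to\calM$ is smooth and surjective.
\item $\calM$ has a stratum $\calM_X=B\mathrm{Aut}\,C_X$ of codimension $\codim X$ for each orbit of flats. The group $T_X\rtimes N_X$ is a Levi subgroup of $\mathrm{Aut}\,C_X$.
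\item $H^*(\calC,\Z)=\Z[L^\mu(\calA)]$. If $f=\pi^*\alpha$, then $\alpha|_{BT_X}=f_X$.
\end{enumerate}
\end{theorem}

The \emph{support} of $\prod(X_i,\mu_i)\in L^\mu(\calA)$ is $\bigcap X_i$. The map $f\mapsto f_X$ kills the monomials whose support does not contain $X$. It takes those with support $X$ bijectively to the monomials divisible by $e_X$.

\begin{lemma}\label{euler}
The family \eqref{slice} defines a smooth map $\fk q_X\to\calM$. The normal space of $\calM_X$ is the tangent space of $\fk q_X$ at $0$, as a representation of $T_X\rtimes N_X$. Its Euler class restricts to $\#W_X\cdot e_X$ on $BT_X$.
\end{lemma}
\begin{proof}
At a general point of $X$, the chart $\fk t/W$ is \'etale locally $X\times\fk q_X$, and its cover is pulled back from \eqref{slice}. Together with scaling, this gives the first two claims. The weights of $T_X$ on $\fk q_X$ are the $du_\calB$, where $d$ runs over the degrees of the factor $\calB$. The product of all these degrees is $\#W_X$.
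\end{proof}

\section{Toral primes}

In this section we introduce the condition that governs torsion and decide when it holds.

\begin{definition}
A prime $p$ is \emph{toral} if, for every flat $X$ and every $w\in W$ of $p$-power order with $wX=X$, the arrangement $\calA_X$ is a union of irreducible components of $\calA_{X^w}$.
\end{definition}

A vector is \emph{regular} if it lies on no hyperplane of $\calA$.

\begin{theorem}[{\cite[3.4, 4.2]{Spr}, \cite{LM}}]\label{springer}
Let $\zeta$ be a primitive $d$-th root of unity.
\begin{enumerate}
\item The maximal $\zeta$-eigenspaces of elements of $W$ are conjugate. Their dimension is the number of degrees divisible by $d$.
\item Any two elements with a regular $\zeta$-eigenvector are conjugate.
\item If $d$ divides as many degrees as codegrees, the maximal $\zeta$-eigenspaces contain regular vectors.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{cyclic}
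Suppose $p$ divides exactly one degree. Then the Sylow $p$-subgroups are cyclic. If $w$ has $p$-power order, each eigenspace of $w$ with eigenvalue $\neq1$ is a line whose pointwise stabilizer has order prime to $p$.
\end{lemma}
\begin{proof}
The $p$-part $q$ of $\#W$ divides a degree, so some element acts on a line $\ell$ with order $q$. Hence the Sylow subgroups are cyclic and the pointwise stabilizer of $\ell$ has order prime to $p$. An eigenspace as in the statement lies in the $e^{2\pi i/p}$-eigenspace of a power of $w$. By Theorem \ref{springer}(1) it is conjugate to $\ell$.
\end{proof}

\begin{lemma}\label{root}
If $W$ is irreducible and $v,v'\in\fk t$ are nonzero, some root is orthogonal to neither.
\end{lemma}
\begin{proof}
By irreducibility there is a chain $v,\alpha_0,\dots,\alpha_l,v'$, with the $\alpha_i$ roots, in which consecutive terms are not orthogonal. Take a shortest one and suppose $l\geq1$. A reflection in $\alpha_1$ takes $\alpha_0$ to a root $\alpha_0+c\alpha_1$ with $c\ne0$. By minimality $\alpha_1\perp v$, and $\alpha_0$ is orthogonal to the term after $\alpha_1$. So the new root can replace both $\alpha_0$ and $\alpha_1$, a contradiction.
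\end{proof}

\begin{proposition}\label{classify}
Let $W$ be irreducible. Then $p$ is toral if and only if $p$ divides at most one degree and $W$ is not $G(de,e,2)$ with $d>1$ and $p\mid e$.
\end{proposition}
\begin{proof}
Suppose $p$ is toral and divides two degrees. Some $w$ of $p$-power order then has an eigenvalue $\zeta\neq1$ of multiplicity at least $2$. Let $Y=\fk t^w$. Choose irreducible $W_Y$-summands $V,V'$ of $Y^\perp$, possibly equal, so that $\zeta$ has multiplicity at least $2$ on $V+V'$. Choose a root $\alpha$ orthogonal to neither, and let $X$ be the flat with $X^\perp$ spanned by the $w^i\alpha$. Since $p$ is toral and $\calA_Y\subset\calA_{X^w}$, each of $V,V'$ is contained in $X^\perp$ or orthogonal to it. Hence $V+V'\subset X^\perp$. But $w$ has a cyclic vector in $X^\perp$, so its eigenvalues there are simple, a contradiction.

A prime dividing no degree is toral. So suppose $p$ divides exactly one degree. The condition on $(X,w)$ is vacuous if $X=\fk t$ or $X=X^w$. Otherwise $X$ contains an eigenline $\ell$ as in Lemma \ref{cyclic}, and $\ell$ is not regular. We go through the classification, using the tables and root systems in \cite{LT}.

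\textbf{1. $W=\Sigma_n$, or $G(de,e,n)$ with $p\nmid de$.} Here $p\le n<2p$, and we may take $w$ to be a $p$-cycle. A flat is given by a set of vanishing coordinates and a partition of the others into blocks, with fixed ratios in $\mu_{de}$ within each block. If the $p$ moved coordinates vanish or lie in one block, then $X=X^w$. Otherwise they are singleton blocks, and $W_{X^w}=W_X\times\Sigma_p$. So $p$ is toral.

\textbf{2. $W=G(de,e,n)$ with $p\mid de$ and $n\ge2$.} The degrees are $de,\dots,(n-1)de,nd$, so $n=2$, $p\nmid 2d$ and $p\mid e$. Then $w=\mathrm{diag}(\zeta,\zeta^{-1})$. Its eigenlines are flats exactly when $d>1$, and in that case they violate the condition.

\textbf{3. $W$ primitive of rank $2$.} Both degrees are even, so $p$ is odd. The stabilizer of $\ell$ in the polyhedral group $W/Z(W)$ then has order $p$. A reflection fixing $\ell$ would have order $p$, contrary to Lemma \ref{cyclic}. So $p$ is toral.

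\textbf{4. $W$ exceptional of rank at least $3$.} Theorem \ref{springer}(3) shows that $\ell$ is regular, except when $(W,p)$ is one of
\[(E_6,5),\quad(E_7,5),\quad(E_8,7),\quad(G_{29},3),\quad(G_{34},5).\]
In these cases $w$ is a $p$-cycle in a parabolic subgroup $W_Y$ of type $A_{p-1}$. The $p$-th cyclotomic polynomial is irreducible over the field of definition of $W$, so $X\supset Y^\perp$. It suffices to show that the roots orthogonal to $A_{p-1}$, together with those of $A_{p-1}$, form a parabolic subsystem. In type $E$ they form the parabolic subsystems $A_1+A_4$, $A_2+A_4$ and $A_1+A_6$. The roots of $G_{29}$ and $G_{34}$ are those of $G(4,4,4)$ and $G(3,3,6)$, together with the orbit of $(1,\dots,1)$ under that subgroup. Up to scalars, $(1,\dots,1)$ is the only root orthogonal to $A_{p-1}$. With $A_{p-1}$ it spans the hyperplane $x_1+\dots+x_p=px_{p+1}$, which contains no further roots. So $p$ is toral.
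\end{proof}

\section{Torsion}

In this section we show that, in the absence of torsion, certain automorphisms of cameral covers must specialize into a torus.

\begin{proposition}\label{necessary}
If $H^*(\calM,\Z)$ has no $p$-torsion, then $p$ is toral.
\end{proposition}
\begin{proof}
Let $X\neq\fk t$ be stable under an element $w$ of $p$-power order. Let $H\subset T_X\rtimes N_X$ be generated by the diagonal circle $U(1)\subset T_X$ and the image of $w$. It is the product of a circle and a cyclic $p$-group, so it has a topological generator $h$. Choose $m\in M$ over $C_X$. This embeds $H$ in $G$, and so in a maximal compact torus $S\subset G$. Let $M_0$ be the component of $M^H$ containing $m$.

\textbf{Step 1: some $m'\in M_0$ has $H$ contained in the identity component $S_{m'}^\circ$ of its stabilizer.} Suppose not. The variety $M$ has finitely many $S$-stabilizers. By an equivariant normal crossings compactification, it deformation retracts equivariantly to a compact $S$-manifold with boundary. Segal's theorem \cite[4.1]{Seg} says that $K_S(M)\to K_S(M^H)$ is an isomorphism after inverting the virtual characters that are nonzero at $h$. So there is $\xi\in K_S(M)$ that vanishes on $M^H-M_0$ and has $\xi_m(h)\neq0$. For each of the finitely many tori $S_x^\circ$ not containing $h$, multiply $\xi$ by $1-\chi$, where the character $\chi$ is trivial on $S_x^\circ$ and $\chi(h)\ne1$. Now $\xi_x$ vanishes on $S_x^\circ$ for every $x\in M$.

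Thus the Chern character of $\xi$ in $\prod_i H^{2i}_S(M,\Q)$ vanishes on a tube around each orbit. By compactness it is nilpotent, and after replacing $\xi$ by a power it is zero. The ring $H^*_S(M,\Z)$ is free over $H^*(\calM,\Z)$, so it has no $p$-torsion. By the Atiyah--Hirzebruch spectral sequence, $\xi$ has finite order prime to $p$ on each finite skeleton of the Borel construction. Hence $\xi_m$ vanishes on all skeleta of $BH'$, for every finite $p$-group $H'\subset H$. The representation ring of a finite $p$-group injects into the inverse limit of the $K$-groups of these skeleta \cite{Ati}, so $\xi_m|_{H'}=0$. The union of the $H'$ is dense in $H$, so $\xi_m(h)=0$, a contradiction.

\textbf{Step 2: deforming $m'$.} Let $Z$ be the centralizer of $H$ in $G$. By Lemma \ref{euler} the circle fixes no nonzero normal vector to $Gm$. Taking $H$-invariants of tangent spaces shows that $Zm$ is Zariski open in the smooth connected variety $M_0$, hence dense.

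By Step 1 we can identify the cover at $m'$ with some $C_Y$ in such a way that $H$ acts through $T_Y$. The coordinate ring of the family \eqref{slice} for $Y$ is a $T_Y\times W$-equivariantly trivial bundle on $\fk q_Y$. So we get an $H$-equivariant map $(\fk q_Y,0)\to(M,m')$ for which $G\times\fk q_Y\to M$ is smooth. Taking invariants again, $Z\times\fk q_Y^H\to M_0$ is a submersion at $(1,0)$, and its image meets $Zm$. Therefore the fiber over some $b\in\fk q_Y^H$ is $H$-equivariantly isomorphic to $C_X$.

Write $W_Y=W_1\times W_2$, where $W_1$ collects the components that the circle scales nontrivially. The first coordinate of $b$ is zero. So the fiber is induced from $C_1\times C_2$, where $C_1$ is the spectrum of the coinvariant algebra of $W_1$ and the circle acts trivially on $C_2$. The fixed subscheme of the circle in $C_X$ is reduced. Hence $C_2$ is reduced, and is a free $W_2$-orbit. After replacing $Y$ by a translate, we may assume that the point $\sigma=(1,0)\in C_X$ lies in $C_1\times C_2$. Then $W_X=\stab(\sigma)=W_1$. Since $H$ preserves $C_1\times C_2$, we also have $w^{-1}\sigma\in W_Y\sigma$, so $w\in W_Y$. Thus $\calA_X\subset\calA_{X^w}\subset\calA_Y$. As $\calA_X$ is a union of components of $\calA_Y$, it is a union of components of $\calA_{X^w}$.
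\end{proof}

\section{Integral characteristic classes of cameral covers}

In this section we compute the ring at toral primes and deduce the first two theorems. Through Proposition \ref{local}, $W$ is irreducible, $p\mid\#W$ is toral, and coefficients are in $\Z_{(p)}$. Let $P,q,Y,r$ be as in the introduction.

By Proposition \ref{classify} and Lemma \ref{cyclic}, $P$ is cyclic and acts on $Y^\perp$ by $r$ distinct faithful characters. So each $w\neq1$ in $P$ has fixed space $Y$. Being a cyclic Sylow subgroup of $W_Y$, the group $P$ lies in one irreducible factor. Hence $\calA_Y$ is irreducible.

Call a flat \emph{transverse} if it contains $Y^\perp$. Such a flat is $P$-stable. Since $p$ is toral and $\calA_Y$ is irreducible, we have:
\begin{itemize}
\item a flat stable under some $w\ne1$ in $P$ is contained in $Y$ or is transverse;
\item if $X$ is transverse, then $W_{X\cap Y}=W_X\times W_Y$.
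\end{itemize}
It follows that $p\mid\#W_X$ exactly when $X$ is conjugate to a flat in $Y$, and that $p\mid\#N_X$ exactly when $X$ is conjugate to a transverse flat. In either case $q$ divides the order in question, so the two cases are exclusive.

Let $v\in Y^\perp$ be an eigenvector of $P$, with character $\epsilon:P\cong\mu_q$. The smallest flat containing $v$ is $P$-stable, hence transverse. So a hyperplane of $\calA$ contains $v$ only if it contains $Y^\perp$. In particular $v$ is regular for $W_Y$. Write $H^*(BP)=\Z_{(p)}[s]/(qs)$ with $s=-c_1(\epsilon)$.

\begin{lemma}\label{strata}
If $p\nmid\#N_X$, then $H^*(\calM_X)=\Z_{(p)}[u_\calB]^{N_X}$. If $X$ is transverse, restriction to $B(T_X\times P)$ gives
\[H^*(\calM_X)=\Z_{(p)}[u_\calB]^{N_X}\otimes\Z_{(p)}[s^r]/(qs^r).\]
In both cases the Euler class of the normal bundle is not a zero divisor.
\end{lemma}
\begin{proof}
The first formula follows by transfer. Let $w$ generate $P$. If $w^i$ is conjugate to $w$ in $W$, it has the eigenvalue $\epsilon(w)$. Conversely, if it has this eigenvalue, Theorem \ref{springer}(2) makes it conjugate to $w$ in $W_Y$. There are exactly $r$ such $i$ modulo $q$. So the normalizers of $P$ in $W$ and in $W_Y$ induce the same group $\Gamma$ of automorphisms. Its order is $r$, which is prime to $p$, and so $H^*(BP)^\Gamma=\Z_{(p)}[s^r]/(qs^r)$.

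Let $X$ be transverse and let $N^1\subset N_X$ be the kernel of the action on $T_X$. It contains $W_Y$, so its index is prime to $p$. For a group with abelian Sylow subgroup, the $p$-local cohomology is the ring of normalizer invariants in the cohomology of that subgroup \cite{Swa}. Hence $H^*(BN^1)=H^*(BP)^\Gamma=H^*(BN_X)$. Taking $N_X/N^1$-invariants in $H^*(BT_X\times BN^1)$ gives the second formula.

In both cases the Euler class is $\#W_X\cdot e_X$, because in the second case $P$ acts trivially on $\fk q_X$. In the first case the ring is a domain, and in the second $\#W_X$ is a unit.
\end{proof}

For $X\subset Y$, let $X'$ be the intersection of the hyperplanes of $\calA_X$ that contain $Y^\perp$. Thus $X'$ is transverse and $X^\flat=X'\cap Y$. Let $t_0$ be the scalar by which $t\in T_X$ acts on $Y^\perp$, and let $S_X=\{t\in T_X:t_0^q=1\}$. Define
\[\psi_X:S_X\to T_{X'}\times P,\qquad t\mapsto\bigl(t|_{X'^\perp},\ \epsilon^{-1}(t_0^{-1})\bigr).\]
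This is the restriction map $S_X\to S_{X^\flat}$ followed by the isomorphism $\psi_{X^\flat}$.

\begin{lemma}\label{deform}
Every $\alpha\in H^*(\calM)$ satisfies $\alpha|_{BS_X}=\psi_X^*(\alpha|_{B(T_{X'}\times P)})$.
\end{lemma}
\begin{proof}
For $t\in S_X$ we have $tv=wv$, where $w\in P\subset W_X$ is the element with $\epsilon(w)=t_0$. So $S_X$ fixes the image of the line $\C v$ in $\fk q_X$ pointwise, and \eqref{slice} gives a map $\C v\times BS_X\to\calM$. At $0$ it factors through $BT_X$. The stabilizer of $v$ in $W_X$ is $W_{X'}$, so the fiber at $v$ is $C_{X'}$, embedded by $(g,c)\mapsto(g,v+c)$. Since $w$ fixes $X'^\perp$ pointwise,
\[t(g,v+c)=(g,wv+tc)=(gw,v+tc).\]
This is the action of $\psi_X(t)$. The maps at $0$ and at $v$ are homotopic.
\end{proof}

\begin{proposition}\label{local}
The map $\pi^*$ is injective. Its image is the subring $R_p$ of $\Z_{(p)}[L^\mu(\calA)]^W$ defined by \eqref{c1} and \eqref{c2}.
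\end{proposition}
\begin{proof}
Let $f=\pi^*\alpha$. Lemma \ref{deform} for $X^\flat$ says that $\alpha|_{B(T_{X'}\times P)}$ is obtained from $f_{X^\flat}$ by setting $u_Y=s$. With Lemma \ref{strata} this gives \eqref{c2}. Lemma \ref{deform} for $X$ then gives \eqref{c1}.

Every transverse flat has the form $X'$. So if $f=0$, then $\alpha$ vanishes on every stratum. Order the strata by increasing codimension. If $\alpha$ vanishes on the union of the strata before $\calM_X$, then on the next open union it is the Gysin image of some $\beta\in H^*(\calM_X)$. The product of $\beta$ with the Euler class is zero, so $\beta=0$. By induction $\alpha=0$.

It remains to show that $H=\im\pi^*$ has index one in $R_p$. Fix a degree. Filter $H$ by vanishing on the successive open unions of strata, and filter the invariants by vanishing of the successive $f_X$. The strata have even cohomology, so $\gr_XH=H^{*-2\codim X}(\calM_X)$. The map on graded pieces is
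\[\gamma_X:\gr_XH\to e_X\,\Z_{(p)}[u_\calB]^{N_X},\qquad\beta\mapsto\#W_X\cdot e_X\cdot\beta|_{BT_X}.\]
By Lemma \ref{strata}, its kernel is the torsion subgroup and its image is $\#W_X$ times the target. We have
\begin{equation}\label{index}
[R_p:H]=\prod_X\,[\gr_XR_p:\im\gamma_X]\Big/\prod_X\#\ker\gamma_X,
\end{equation}
with both products over orbits of flats.

A factor in the numerator is $1$ if $p\nmid\#W_X$, so take $X\subset Y$. If $X\neq X^\flat$, then $X^\flat$ precedes $X$, and \eqref{c1} shows that the factor is again $1$. If $X=X^\flat$, then $e_X=e_{X'}u_Y^r$. We claim that
\[f_X\mapsto(f_X/e_{X'})|_{u_Y=s}\]
embeds $\gr_XR_p/\im\gamma_X$ in $\ker\gamma_{X'}$. The value is zero exactly when $q\mid f_X$. By \eqref{c2} it involves only positive powers of $s^r$. By the Frattini argument, each element of $N_{X'}/N^1$ is represented by an element normalizing $P$, which therefore stabilizes $X$. So the coefficients are $N_{X'}$-invariant, proving the claim.

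Finally, by Sylow's theorem in their stabilizers, two conjugate transverse flats are conjugate under the normalizer of $P$. So the orbit of $X'$ determines that of $X'\cap Y$. Hence the right side of \eqref{index} is at most $1$.
\end{proof}

A prime not dividing $\#W$ is not a torsion prime, by \eqref{dewey}. Propositions \ref{necessary} and \ref{local} now show that the torsion primes are exactly the primes that are not toral. With Proposition \ref{classify} we obtain

\begin{theorem}\label{torsion}
Let $W$ be irreducible. Then $p$ is a torsion prime if and only if $p$ divides at least two of the degrees of $W$, or $W=G(de,e,2)$ with $d>1$ and $p\mid e$.
\end{theorem}

Let $\tau$ be the product of the torsion primes. Checking one prime at a time, $\pi^*$ identifies $H^*(\calM,\Z[1/\tau])$ with $R[1/\tau]$. Universal coefficients give

\begin{theorem}\label{ring}
Let $W$ be irreducible. If the torsion primes are units in $\kappa$, then $H^*(\calM,\kappa)\cong\kappa\otimes R$ as graded rings.
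\end{theorem}

\begin{corollary}
Let $W$ be irreducible of rank $n\ge2$. Then $\pi^*:H^*(\calM,\kappa)\to\kappa[L^\mu(\calA)]^W$ is an isomorphism only if $\#W$ is a unit in $\kappa$.
\end{corollary}
\begin{proof}
Let $p\mid\#W$ be a non-unit. If $p$ is a torsion prime, the $p$-torsion tensored with $\kappa$ is a nonzero submodule of the kernel. Otherwise it suffices to find an invariant outside $R_p$. If $Y\neq0$, then $0^\flat\ne0$ by irreducibility, and $(0,n)$ violates \eqref{c1}. If $Y=0$, then $r=n$, and $(0,n+1)$ violates \eqref{c2}.
\end{proof}

\begin{example}
There are no torsion primes for $\Sigma_3$. Let $x,y,z$ be the three hyperplanes. At $2$ the condition is $f_0\equiv f_x\pmod 2$. At $3$ it says that $f_0$ is an even polynomial modulo $3$. So $H^*(\calM_3,\Z)$ has a basis consisting of $1$, the $x^i+y^i+z^i$ for $i\geq1$, the $2\cdot(0,i)$ for even $i\geq2$, and the $6\cdot(0,i)$ for odd $i\geq3$.
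\end{example}

\section{Dyer--Lashof operations}

In this section we prepare the algebra for Theorem \ref{spectral}. From now on $p$ is any prime and coefficients are in $\F_p$. Vector spaces are graded by degree and by a \emph{weight}, which will be the rank of a cover. \emph{Operations} are the $Q^s$ and, for odd $p$, the $\beta Q^s$.

Write $\xi$ for the $p$-th power, defined on even classes if $p$ is odd and on all classes if $p=2$. For a space $\Pi$ with such an operator, let $U(\Pi)$ be the free commutative algebra on $\Pi$ modulo $v^p=\xi v$. It is a Hopf algebra with primitives $\Pi$. If $\xi$ is injective, it is free commutative on any lift of a basis of $\Pi/\xi\Pi$. If $\Pi'\subset\Pi$ is $\xi$-stable, then $U(\Pi)$ is free over $U(\Pi')$. A basis consists of the monomials in a lifted basis of $\Pi/\Pi'$ with exponents less than $p$, and at most $1$ on odd classes.

The free $E_\infty$ algebra on a space $V$ has homology $UF(V)$ \cite[I]{CLM}, \cite[IX.2]{BMMS}. Here $F(V)$ has as basis the admissible iterated operations on basis vectors $v\in V$, of excess at least $\deg v$. Define $\phi v=\xi v$, except that $\phi v=\beta Q^sv$ when $p$ is odd and $\deg v=2s-1$. Let $V[1]$ be $V$ with degrees raised by one. Comparing bases gives the standard exact sequence
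\begin{equation}\label{susp}
0\to F(V)\xrightarrow{\phi}F(V)\xrightarrow{\sigma}F(V[1])\to0,
\end{equation}
where the suspension $\sigma$ commutes with operations up to sign.

If $x$ has weight $1$ and degree $0$, then $UF(x)=\bigoplus_nH_*(B\Sigma_n)$, and $a(z,t)$ is the series of $F(x)/\xi F(x)$. For $p=2$,
\[a=z+\sum_{r\geq1}z^{2^r}t^{2^r-1}\prod_{i=0}^{r-1}(1-t^{2^r-2^i})^{-1}.\]
For odd $p$, we have $a=z+\sum z^{p^r}t^{d_1+\dots+d_r}$ with $d_i=2s_i(p-1)-\epsilon_i$. The sum is over $r\ge1$, $s_i\geq1$ and $\epsilon_i\in\{0,1\}$ with $s_i\le ps_{i+1}-\epsilon_{i+1}$ and $2s_1>d_2+\dots+d_r$.

Let $I\subset F(x)$ be the subspace generated under operations by $H_{\rm odd}(B\Sigma_p)$. The next lemma is a form of the duality between operations and modular invariants due to Madsen and M\`ui \cite{Mad, Mui}.

\begin{lemma}\label{dickson}
The kernel of $F(x)\to\bigoplus_nH_*(BGL_n)$ is $I$. The operator $\xi$ is injective on $F(x)/I$, and its cokernel has series $b$.
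\end{lemma}
\begin{proof}
The map commutes with operations and its target is even, so it kills $I$.

For any space $S$, the diagonal $B\Z/p\times S\to E\Z/p\times_{\Z/p}S^p$ has image in homology spanned by the classes $e_j\otimes y^{\otimes p}$. It takes $e_i\otimes c$ to a combination of such classes in which each $y$ is a dual Steenrod operation on $c$ \cite[9.1]{May}. Apply this repeatedly to the regular embedding $(\Z/p)^r\subset\Sigma_{p^r}$. It follows that $H_*(B\Z/p)^{\otimes r}$ maps onto the weight $p^r$ part of $F(x)$. It also follows that $H_*(B\Z/p)^{\otimes(r-1)}\otimes H_{\rm odd}(B\Z/p)$, which is stable under dual Steenrod operations, maps into $I$.

So a class in $H^*(B\Sigma_{p^r})$ that kills $I$ restricts to an element of $H^*(B\Z/p)^{\otimes(r-1)}\otimes H^{\rm even}(B\Z/p)$. The restriction is $GL_r(\F_p)$-invariant, so it lies in $H^{\rm even}(B\Z/p)^{\otimes r}$. By Dickson's theorem, the invariants of this ring are freely generated by the Chern classes $c_{p^r-p^i}$, $0\le i<r$, of the regular representation. These come from $BGL_{p^r}$. This proves the first claim, and shows that the weight $p^r$ part of $F(x)/I$ has series
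\[D_r(t)=\prod_{i=0}^{r-1}(1-t^{2(p^r-p^i)})^{-1}.\]
The algebra $\bigoplus_nH_*(BGL_n)$ is polynomial, so $\xi$ is injective on $F(x)/I$. Finally, $D_r(t)-D_{r-1}(t^p)=t^{2(p^r-1)}D_r(t)$.
\end{proof}

\section{Factorizations of spectral covers}

In this section we construct homomorphisms that detect homology classes of spectral covers, and we evaluate them on the attaching classes of the strata.

Let $\calM^{(k)}_n\subset\calM_n$ be the open substack where all points of all fibers have multiplicity at most $k$. Put $A^k=\bigoplus_nH_*(\calM_n^{(k)})$ and $A=\bigoplus_nH_*(\calM_n)$. Disjoint union is symmetric monoidal, so these are homology algebras of $E_\infty$ spaces.

The strata are indexed by partitions $\lambda$. We order these lexicographically, comparing largest parts first. The unions $\calM_{\le\lambda}$ are open, and they give a multiplicative filtration of $A^k$. If $\lambda$ has $m_l$ parts equal to $l$, the Levi subgroup of its stratum is $\Sigma_{m_1}\times\prod_{l\geq2}\G_m\wr\Sigma_{m_l}$. Summing over the $\lambda$ with parts at most $k$, the Thom isomorphism gives
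\begin{equation}\label{symbols}
\bigoplus_\lambda H_*(\calM_{\le\lambda},\calM_{<\lambda})=UF(V_1\oplus\dots\oplus V_k).
\end{equation}
Here $V_l$ has a basis $x_{l,j}$ of weight $l$ and degree $2(l-1+j)$, where $j=0$ if $l=1$ and $j\geq0$ if $l\geq2$. The image in \eqref{symbols} of a class in $H_*(\calM_{\le\lambda})$ is its \emph{symbol}. The space $F(x_{l,0})$ is a regraded copy of $F(x)$. Let $I_l$ be the copy of $I$ inside it.

Take a set of \emph{colors} $s$, each with a size $l(s)\geq1$, and numbers $\mathbf N=(N_s)$ with $\sum l(s)N_s=n$. Let $X\subset\C^n$ be a flat with $N_s$ blocks of size $l(s)$ for each $s$. Let $\overline{\calC}_X\subset\calC$ be the locus where the marked point is fixed by $W_X$, and let
\[\calF_{\mathbf N}=\overline{\calC}_X\Big/\prod_s\Sigma_{N_s}\]
be the affine quotient relative to $\calM_n$. Over the chart of monic polynomials $f$, this is the affine space of factorizations $f=\prod g_s^{l(s)}$ with $g_s$ monic of degree $N_s$. So $\calF_{\mathbf N}$ is smooth, and it is finite over $\calM_n$ of codimension $c=\sum(l(s)-1)N_s$. There is therefore a Gysin map $H_*(\calM_n)\to H_{*-2c}(\calF_{\mathbf N})$. The cameral cover $\overline{\calC}_X\to\calF_{\mathbf N}$ gives spectral covers $D_s=\{g_s=0\}$ on $\calF_{\mathbf N}$.

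\begin{lemma}\label{gysin}
The sum over $\mathbf N$ of the Gysin maps preserves products and operations, where the degrees in $H_*(\calF_{\mathbf N})$ are raised by $2c$.
\end{lemma}
\begin{proof}
Put $\calF=\coprod\calF_{\mathbf N}$ and $\calM_\bullet=\coprod\calM_n$. Products and operations come from the \'etale maps $\calM_\bullet^2\to\calM_\bullet$ and $[\calM_\bullet^p/\Sigma_p]\to\calM_\bullet$. To factor a disjoint union is to factor each piece. So the pullbacks of $\calF$ along these maps are $\calF^2$ and $[\calF^p/\Sigma_p]$, and Gysin maps commute with this base change. Being finite, $\calF$ embeds in a vector bundle over $\calM_\bullet$. The Gysin map is then a Pontryagin--Thom collapse between two Thom isomorphisms of complex bundles. Each of these three maps commutes with products and extended powers.
\end{proof}

\begin{lemma}\label{open}
The kernel of $UF(x)=A^1\to A$ is the ideal generated by $I$.
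\end{lemma}
\begin{proof}
By section 5, $H_*(\calM_p)$ is even, so $I$ maps to zero. The structure sheaf of the universal spectral cover extends the permutation representation. So $F(x)/I\to A$ is injective by Lemma \ref{dickson}.

Now use two colors of size $1$. The Gysin map, followed by the map classifying the two covers $D_s$, gives $A\to A\otimes A$. On $A^1$ the same construction makes $x$ primitive, so by Lemma \ref{gysin} it is the coproduct of $UF(x)$. Hence a nonzero element of least weight in the kernel of $U(F(x)/I)\to A$ would be primitive. It would then lie in $F(x)/I$, which is impossible.
\end{proof}

We need two more constructions. First, the map $[\calC/\Sigma_N]\to\calM_N$ is a homology isomorphism over $\calM_N^{(p-1)}$, since the stabilizers there have order prime to $p$. Projecting to $B\Sigma_N$ gives a retraction $\rho:A^{p-1}\to A^1$. Both maps of stacks respect disjoint union, so $\rho$ preserves products and operations.

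Second, let $\Theta_N$ be the Thom space of the standard rank-$N$ bundle on $B(U(1)\wr\Sigma_N)$. It is the $N$-th extended smash power of $\Theta_1\simeq\C P^\infty$, so
\[\bigoplus_N\widetilde H_*(\Theta_N)=UF(\widetilde H_*(\C P^\infty)).\]
If $l(s)\geq2$, then $g_s$ divides $f'$. So the relative cotangent sheaf of $\{f=0\}$ restricts to a line bundle $L$ on $D_s$. Where $D_s$ is \'etale, the pair $(D_s,L)$ and the zero section define a map to $\Theta_{N_s}$.

\begin{lemma}\label{collapse}
Up to homotopy this map extends to all of $\calF_{\mathbf N}$, compatibly with products and extended powers.
\end{lemma}
\begin{proof}
Choose a local embedding of $\{f=0\}$ in the affine line with coordinate $x$, and let $x_i$ be the roots of $g_s$. Where they are distinct, define a section of $L$ by
\[\eta_i=\sum_{j\neq i}\frac{dx}{x_i-x_j}.\]
A change of embedding $x\mapsto\varphi(x)$ alters each term by $\frac{\varphi'(x_i)}{\varphi(x_i)-\varphi(x_j)}-\frac1{x_i-x_j}$, which stays bounded as roots collide. Work on the Borel construction of $\calF_{\mathbf N}$, and give $L$ a metric over all of $D_s$. Consider the continuous sections over the \'etale locus whose differences from these local sections are locally bounded on $\calF_{\mathbf N}$. They form a convex set, which is nonempty by a partition of unity.

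Suppose that exactly the roots in a set $J$ tend to a point $x_0$. Then
\[\sum_{i\in J}(x_i-x_0)\,\eta_i/dx\longrightarrow\binom{\#J}2.\]
So every section in our convex set has norm tending to infinity along the locus where $D_s$ is not \'etale. It therefore defines a map to $\Theta_{N_s}$ sending that locus to the base point. On the \'etale locus, scaling gives a homotopy to the zero section.

For a disjoint union, the terms involving roots in different pieces are bounded. So the direct sum of allowed sections is an allowed section, also over $[\calF^p/\Sigma_p]$. Convexity gives the compatibility.
\end{proof}

\begin{definition}
Fix $k$. Take colors $l^0$ for $1\le l\le k$ and $l^+$ for $2\le l\le k$, both of size $l$. Attach to each color an algebra $B_s$ and a map to it from $H_*(\calF)$, as follows.
\begin{itemize}
\item For $s=l^+$, take $B_s=\bigoplus_N\widetilde H_*(\Theta_N)$ and the map of Lemma \ref{collapse}.
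\item For $s=l^0$ with $pl\le k$, take $B_s=A$ and the map classifying $D_s$.
\item For $s=l^0$ with $pl>k$, take $B_s=A^1$. Over $\calM^{(k)}$ the cover $D_s$ has multiplicities less than $p$, and we follow its classifying map by $\rho$.
\end{itemize}
Give the $N$-th summand of $B_s$ weight $lN$, and raise its degrees by $2(l-1)N$. The Gysin map, the diagonal of $\calF$ and these maps together define
\[h^k:A^k\to B^k:=\bigotimes_sB_s.\]
\end{definition}

By Lemmas \ref{gysin} and \ref{collapse}, $h^k$ preserves both gradings, products and operations. Forgetting colors turns each $\mathbf N$ into a partition, so $B^k$ is also graded by partitions.

\begin{lemma}\label{triangular}
If a class comes from $\calM_{\le\lambda}$, its image under $h^k$ has no components in partitions greater than $\lambda$. Its component in $\lambda$ is obtained from its symbol by an algebra map
\[\bar h^k:UF(V_1\oplus\dots\oplus V_k)\to B^k,\]
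whose kernel is the ideal generated by the $I_l$ with $pl\le k$.
\end{lemma}
\begin{proof}
If $\mathbf N$ has shape $\mu$, the image of $\calF_{\mathbf N}$ is the closure of $\calM_\mu$. This misses $\calM_{\le\lambda}$ when $\mu>\lambda$. When $\mu=\lambda$, the part of $\calF_{\mathbf N}$ over $\calM_{\le\lambda}$ is the finite \'etale cover of $\calM_\lambda$ parametrizing colorings of the points of a fiber. So $\bar h^k$ is the transfer to this cover followed by the maps in the definition. It preserves products and operations, as before.

It sends $x_{l,0}$ to the class of a point in $B_{l^0}$, and $x_{l,j}$ for $j>0$ to a generator of $\widetilde H_{2j}(\Theta_1)\subset B_{l^+}$. Hence it is a tensor product of isomorphisms and of one regraded copy of $A^1\to A$ for each $l$ with $pl\le k$. Apply Lemma \ref{open}.
\end{proof}

For $k\geq2$, let $z_{k,j}\in A^{k-1}$ be the boundary of $x_{k,j}\in H_*(\calM_k,\calM_k^{(k-1)})$.

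\begin{lemma}\label{attach}
If $p\nmid k$, then $h^{k-1}(z_{k,j})=0$ for all $j$. If $k=pl$, these classes span $H_{\rm odd}(B\Sigma_p)\subset B_{l^0}$.
\end{lemma}
\begin{proof}
In weight $k$, the $\mathbf N$-component of $h^{k-1}$ is defined on all of $H_*(\calM_k)$ unless it applies $\rho$ to a cover of rank at least $p$. Since $z_{k,j}$ dies in $H_*(\calM_k)$, only such exceptional components can be nonzero. The only one occurs when $k=pl$ and $\mathbf N$ consists of $p$ points of color $l^0$.

For this component, pull back to $[\fk q_k/\G_m]$, where $\fk q_k$ is the space of monic polynomials of degree $k$ with roots summing to zero. The class $x_{k,j}$ comes from a generator of its homology relative to the complement of the origin. The map from $\calF_{\mathbf N}$ becomes $[\fk q_p/\G_m]\to[\fk q_k/\G_m]$, $g\mapsto g^l$. Pushforward in cohomology is $H^*(B\G_m)$-linear and takes the Thom class of the origin to the Thom class of the origin. Dually, $x_{k,j}$ goes to $x_{p,j}$. Gysin maps commute with boundaries, so this component is $\rho(z_{p,j})$.

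As $H_*(\calM_p)$ is even, the $z_{p,j}$ span $H_{\rm odd}(\calM_p^{(p-1)})$. The retraction $\rho$ maps this onto $H_{\rm odd}(B\Sigma_p)$.
\end{proof}

\section{Mod $p$ characteristic classes of spectral covers}

In this section we compute $A^k$ by induction on $k$. For $k\geq2$, let $Z_k$ be the space with $Z_k[1]=V_k$. The classes $z_{k,j}$ define a map $\theta:F(Z_k)\to A^{k-1}$ that commutes with operations. Put
\[\Pi_1=F(V_1),\qquad \Pi_k=\sigma\bigl(\ker(h^{k-1}\theta)\bigr)\subset F(V_k).\]
These spaces are closed under operations, and so under $\xi$. By Lemma \ref{attach} the image of $h^{k-1}\theta$ is $I_{k/p}$, which we read as $0$ when $p\nmid k$. So \eqref{susp} gives
\begin{equation}\label{quotient}
F(V_k)/\Pi_k\cong(I_{k/p}/\phi I_{k/p})[1].
\end{equation}

\begin{proposition}\label{induction}
For each $k\geq1$, every homogeneous element of $\Pi_k$ is a symbol, and $I_l\subset\Pi_l$ whenever $pl\le k$. The map $\gr h^k:\gr A^k\to B^k$ is injective, with image
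\begin{equation}\label{image}
\bar h^k\,U(\Pi_1\oplus\dots\oplus\Pi_k)\cong\bigotimes_{pl\le k}U(\Pi_l/I_l)\otimes\bigotimes_{l\le k<pl}U(\Pi_l).
\end{equation}
\end{proposition}
\begin{proof}
The case $k=1$ is immediate. Assume the statement below $k$. By Lemma \ref{dickson}, $\xi$ is injective on each $F(V_l)/I_l$, so $\gr A^{k-1}$ is free commutative.

\textbf{1. The attaching classes.} The map $h^{k-1}$ is injective. So $\Pi_k=\sigma(\ker\theta)$, and $h^{k-1}$ takes $J=\im\theta$ isomorphically to $I_{k/p}$. Suppose $k=pl$. A homogeneous element of $I_l$ lies in a single partition, so it is in the image of $\gr h^{k-1}$. Thus
\[I_l\subset U(\Pi_l)\cap F(V_l)=\Pi_l.\]
By Lemma \ref{dickson}, $I_l/\xi I_l\to\Pi_l/\xi\Pi_l$ is injective. So free generators of $U(I_l)$ extend to free generators of $\gr A^{k-1}$. Lifting these, we find
\[A^{k-1}=U(J)\otimes A'\]
for a subalgebra $A'$. The same holds trivially if $p\nmid k$.

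\textbf{2. The differentials.} Filter $\coprod_n\calM_n^{(k)}$ by the number of points of multiplicity $k$. The locus with exactly $i$ such points is the smooth stack $\calM_{n-ik}^{(k-1)}\times\calM_{(k^i)}$. We get a multiplicative spectral sequence
\[E^1=A^{k-1}\otimes UF(V_k)\Longrightarrow A^k.\]
Chains representing the $x_{k,j}$ define a filtered map from the free $E_\infty$ algebra on the acyclic complex $V_k\to Z_k$. Hence $\sigma v$ transgresses to $\pm\theta v$ for every homogeneous $v\in F(Z_k)$. In particular the elements of $\Pi_k$ are permanent cycles, that is, symbols.

If $p$ and $\deg v$ are odd, then $(\sigma v)^{p-1}\theta v$ transgresses to a unit multiple of $\phi\theta v$. This is Kudo's theorem \cite[3.4]{May}. To see it here, consider the universal case, the free algebra on an acyclic complex $y\mapsto z$ with $\deg y$ even. In weight $p$ the class $\phi z$, of degree $p\deg y-2$, must be killed. The only class of positive filtration in the next degree is $y^{p-1}z$.

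\textbf{3. The size of $A^k$.} Choose homogeneous $v_\alpha\in F(Z_k)$ such that the $z_\alpha=\theta v_\alpha$ give a basis of $J/\phi J$, and put $y_\alpha=\sigma v_\alpha$. By \eqref{quotient} the $y_\alpha$ give a basis of $F(V_k)/\Pi_k$. The map $\phi$ is injective on $J$. So $U(J)$ is free commutative on the $z_\alpha$ together with, for odd $p$, the $\phi z_\alpha$ with $z_\alpha$ of odd degree. Define
\[
E_\alpha=\begin{cases}
\langle1,y_\alpha\rangle\otimes\F_p[z_\alpha]&\text{if $p=2$ or $\deg z_\alpha$ is even},\\
\langle1,y_\alpha,\dots,y_\alpha^{p-1}\rangle\otimes\langle1,z_\alpha\rangle\otimes\F_p[\phi z_\alpha]&\text{otherwise.}
\end{cases}
\]
The differentials of Step 2 make each $E_\alpha$ a spectral sequence converging to $\F_p$. Give $A'\otimes U(\Pi_k)$ zero differentials. Multiplication is then a map of spectral sequences
\[A'\otimes U(\Pi_k)\otimes\bigotimes_\alpha E_\alpha\longrightarrow E.\]
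By the bases just described it is an isomorphism on $E^1$. Hence $E^\infty\cong A'\otimes U(\Pi_k)$. So $A^k$ has the same finite dimension as \eqref{image} in each bidegree.

\textbf{4. Conclusion.} The image of $\gr h^k$ is a subalgebra. By Lemma \ref{triangular} it contains $\bar h^k(\Pi_l)$ for all $l\le k$, because each $\Pi_l$ is spanned by symbols. So it contains \eqref{image}. By Step 3 it equals \eqref{image}, and $\gr h^k$ is injective.
\end{proof}

\begin{theorem}\label{spectral}
For every prime $p$, the algebra $\bigoplus_nH_*(\calM_n,\F_p)$ is free commutative, and its generators are counted by \eqref{series}.
\end{theorem}
\begin{proof}
The algebras $A$ and $A^k$ agree in weights at most $k$, so $\gr A=U(\bigoplus_l\Pi_l/I_l)$. The operator $\xi$ is injective on this sum. Hence $\gr A$ is free commutative, and so is $A$.

If $\xi$ is injective on a space with series $g$, the generators of its algebra $U$ have series $Qg$. Here $Qg=g-g_{\rm even}(z^p,t^p)$ for odd $p$, and $Qg=g-g(z^2,t^2)$ for $p=2$. The operator $Q$ is linear and commutes with the substitutions $z\mapsto z^lt^{2j}$. By \eqref{quotient}, the series of $\bigoplus_l\Pi_l/I_l$ is that of
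\[\bigoplus_{l\ge1}F(x_{l,0})/I_l\ \oplus\bigoplus_{l\geq2,\ j\geq1}F(x_{l,j})\]
minus that of $\bigoplus_l(I_l/\phi I_l)[1]$. Applying $Q$ to $F(x)$ and $F(x)/I$ gives $a$ and $b$. So $I/\xi I$ has series $a-b$, and the odd part of $I$ has series $a_{\rm odd}$. Therefore $I/\phi I$ has series $a-b$ for $p=2$, and $a-b-t^{p-2}a_{\rm odd}(z^p,t^p)$ for odd $p$. Multiplying by $t$ and applying $Q$ gives $e$ in both cases. Summing gives \eqref{series}.
\end{proof}

Since each $h^k$ is injective, the classes pushed forward from the stacks $\calF_{\mathbf N}$ in section 7 span $H^*(\calM_n,\F_p)$.

\begin{example}
We have $b-e=z$ modulo $z^{p^2}$. So in ranks less than $p^2$ the generators are counted by $z+\sum_{j\geq l\geq2}a(z^lt^{2j},t)$. For odd $p$, the first odd generator has weight $2p$ and degree $6p-3$. Thus the first $p$-torsion of $\calM_{2p}$ lies in $H^{6p-2}(\calM_{2p},\Z)$.
\end{example}

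Finally, Theorem \ref{spectral} determines the mod $p$ Betti numbers for $G(m,1,n)$ when $p\nmid m$.

\begin{corollary}\label{typeB}
Let $\calN$ be the stack of cameral covers for $G(m,1,n)$, with $m\geq2$ and $p\nmid m$. As graded vector spaces,
\[H^*(\calN)\cong H^*(\calM_n)\oplus\bigoplus_{k=1}^nH^{*-2k}(\calM_{n-k}\times B\G_m).\]
\end{corollary}
\begin{proof}
The chart of $\calN$ is the space of polynomials $f(y)=\prod(y-x_i^m)$. The condition $y^k\mid f$ defines a smooth closed substack $\calN_k$ of codimension $k$. It carries the spectral cover $\{f/y^k=0\}$ and, for $k\geq1$, its normal line bundle in $\calN_{k-1}$. These define a smooth map $\calN_k\to\calM_{n-k}\times B\G_m$, where the last factor is omitted for $k=0$.

On $\calN_k-\calN_{k+1}$ this map is bijective on strata. On each Levi subgroup it is surjective, with kernel of order a power of $m$. By the Gysin sequences, its restriction to $\calN_k-\calN_{k+1}$ is a cohomology isomorphism. So $H^*(\calN_k)\to H^*(\calN_k-\calN_{k+1})$ is surjective, and the Gysin sequence of $\calN_{k+1}\subset\calN_k$ is short exact for every $k$.
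\end{proof}

\end{document}
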